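\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eo}{\mathcal{E}_0}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ddcn}[1]{(dd^c#1)^n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Monge-Amp\`ere measures on small pluripolar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
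We prove that in the subsolution theorem of \AA hag, Cegrell, Czy\.z and Hiep no subsolution is needed on pole sets of zero $(2n-2)$-dimensional Hausdorff measure. In particular, every finite measure on an analytic set of codimension at least two is a complex Monge-Amp\`ere measure. The size condition is sharp: a finite measure on a complex hypersurface is a Monge-Amp\`ere measure if, and only if, it is carried by a pluripolar subset of the hypersurface. This determines all finite Monge-Amp\`ere measures on analytic sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$, $n\geq2$, be a bounded hyperconvex domain. We ask for which non-negative Radon measures $\mu$ the equation $\ddcn{u}=\mu$ has a solution in Cegrell's class $\E$. For finite measures that vanish on pluripolar sets there is always a solution~\cite{Ce04}. Point masses were treated by Lempert~\cite{Lem}, Demailly~\cite{De87} and Zeriahi~\cite{Ze}, among others. The general result is due to \AA hag, Cegrell, Czy\.z and Hiep~\cite{ACCH}, who extended Ko{\l}odziej's subsolution theorem~\cite{Ko}: the equation is solvable if $\mu\leq\ddcn{w}$ for some $w\in\E$. Later work has added local versions of this theorem (see e.g.~\cite{Quy}), as well as uniqueness theorems and comparison principles~\cite{ACLR,DH}. These results do not tell us when a measure on a pluripolar set has a subsolution (see~\cite[Section~2.2]{DGZ}).

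\AA hag, Cegrell and Hiep~\cite{ACH} raised this question for finite measures on a complex submanifold $M$. They found a solution when $\mu$ is already the Monge-Amp\`ere measure of a function on $M$ and is carried by the poles of that function. For a non-zero measure that vanishes on the pluripolar subsets of a coordinate subspace $M$, they excluded solutions that are rotation invariant in each normal variable. Without symmetry the question was left open, even for the product $\delta_0\times d\lambda$ of the Dirac and Lebesgue measures in the bidisc (see~\cite[Section~6]{ACLR}).

We call a Borel set \emph{small} if it is covered by countably many sets $\{\varphi=-\infty\}$ of zero $(2n-2)$-dimensional Hausdorff measure, each $\varphi$ being plurisubharmonic on some open set. Our main result removes the subsolution hypothesis on such sets.

\bigskip

\noindent{\bf Theorem~\ref{main}.} {\em Let $\mu$ be a non-negative Radon measure on $\Omega$, and let $E\subset\Omega$ be a small set with $\int_E(-h)\,d\mu<+\infty$ for some plurisubharmonic $h<0$. Then $\chi_E\mu=\ddcn{v}$ for some $v\in\E$. If moreover $\chi_{\Omega\setminus E}\,\mu\leq\ddcn{w}$ for some $w\in\E$, then for every maximal $H\in\E$ there is $u\in\E$ with $v+w+H\leq u\leq H$ and $\ddcn{u}=\mu$.}

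\bigskip

The theorem of~\cite{ACCH} is the case $E=\emptyset$, $v=0$. The integrability condition only restricts the growth of $\mu$ at $\partial\Omega$, and it holds whenever $\mu(E)<+\infty$. Zero Hausdorff measure cannot be relaxed to finite Hausdorff measure, because on a hypersurface there is an obstruction (Theorem~\ref{obstruction}). Together the two theorems answer the question of~\cite{ACH} in every dimension and codimension (Corollary~\ref{char}). For example, Lebesgue measure on a complex affine subspace of dimension $k$ is a Monge-Amp\`ere measure precisely when $k\neq n-1$. We do not obtain a characterization for arbitrary pluripolar carriers.

The solution comes from a decreasing sequence of smooth functions, each of which lies above the Green potential of $\mu$ for its own linearized Monge-Amp\`ere operator. Several of the tools have earlier sources. Lelong~\cite{Le} approximated plurisubharmonic functions by maximal ones, and Qin~\cite{Qin} used truncated logarithms of holomorphic functions to prescribe limits of Monge-Amp\`ere measures along $L^1$-convergent sequences. Such a limit need not be the Monge-Amp\`ere measure of the limit function. A decreasing sequence of ever deeper truncations was used by Li and Xia~\cite{LX} to produce a Dirac mass with zero Lelong number. Lemma~\ref{barrier} is a variant of property (P) of Catlin and Sibony (see~\cite{Si}), and the oscillations in Lemma~\ref{laminate} are those of convex integration~\cite{Gr}. In Theorem~\ref{obstruction} we borrow from~\cite{ACH} the comparison of $u$ with $\max(u,\ep\log|z_1|)$.

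Section~\ref{sec_back} lists the known results that we use. Section~\ref{sec_aux} contains three ways of modifying a product of $n-1$ K\"ahler forms. They are combined in Section~\ref{sec_small} to prove Theorem~\ref{main}, and analytic sets are treated in Section~\ref{sec_an}.

\section{Background and notation}\label{sec_back}

The class $\Eo$ consists of the bounded plurisubharmonic functions on $\Omega$ with boundary values zero and finite Monge-Amp\`ere mass. Decreasing limits of sequences in $\Eo$ with bounded masses form the class $\F$. The non-positive plurisubharmonic functions that agree on each relatively compact set with a member of $\F$ form the class $\E$. We write $\chi_E$ for the characteristic function of $E$, and $\HH^{2n-2}$ for Hausdorff measure.

The following facts are from~\cite{Ce04}. The classes $\Eo$, $\F$ and $\E$ are convex cones, and each contains the non-positive plurisubharmonic majorants of its members. The Monge-Amp\`ere operator is continuous along monotone sequences converging in $\E$ (see also~\cite{Ce12}). Integration by parts is valid in $\F$. Hence, if $u_i\leq v_i$ are in $\F$ and $h\leq0$ is plurisubharmonic, then
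\begin{equation}\label{mono}
\int(-h)\,dd^cv_1\wedge\dots\wedge dd^cv_n\leq\int(-h)\,dd^cu_1\wedge\dots\wedge dd^cu_n\,.
\end{equation}
We also have
\begin{equation}\label{holder}
\int dd^cu_1\wedge\dots\wedge dd^cu_n\leq\prod_{i=1}^n\Big(\int\ddcn{u_i}\Big)^{1/n}.
\end{equation}
Every non-negative Radon measure is the sum of a measure $f\ddcn{\psi}$, with $\psi\in\Eo$ and $f\geq0$, and a measure carried by a pluripolar set. For $\ddcn{u}$, $u\in\E$, the latter is carried by $\{u=-\infty\}$. By~\cite{Bl06}, membership of a non-positive function in $\E$ is a local and biholomorphically invariant property.

\begin{theorem}[{\cite[Section~4]{ACCH}}]\label{acch}\
\begin{enumerate}
\item If $u\leq v$ are in $\E$, then $\ddcn{u}\geq\ddcn{v}$ on every pluripolar Borel set.
\item Let $V\in\E$. To each bounded Borel function $g\geq0$ vanishing outside $\{V=-\infty\}$ there is associated $V^g\in\E$ with $V^g\geq(\sup g)^{1/n}V$ and $\ddcn{V^g}=g\ddcn{V}$. If $g_1\leq g_2$, then $V^{g_1}\geq V^{g_2}$.
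\item If $0\leq\mu\leq\ddcn{w}$, $w\in\E$, and $H\in\E$ is maximal, then $\mu=\ddcn{u}$ for some $u\in\E$ with $w+H\leq u\leq H$.
\end{enumerate}
\end{theorem}

Part (2) is stated in~\cite{ACCH} for $g\leq1$. The definition given there satisfies $(tV)^g=V^{t^ng}$, so it applies to all bounded $g$. The next lemma is well known.

\begin{lemma}\label{limit}
Let $[v_j]$ be a decreasing sequence in $\F$ with $\sup_j\int(-h)\ddcn{v_j}<+\infty$ for some plurisubharmonic $h<0$. Then $\lim v_j\in\E$. If $h=-1$, then $\lim v_j\in\F$.
\end{lemma}
\begin{proof}
For $h=-1$, approximate the limit from above by functions $f_j\in\Eo$, $f_j\searrow\lim v_j$, and apply~\eqref{mono} to $\max(f_j,v_j)$. In general, let $U\Subset\Omega$ be open. Replace $v_j$ by the largest non-positive plurisubharmonic function that is at most $v_j$ on $U$. The new functions equal $v_j$ on $U$, and their Monge-Amp\`ere measures are supported in $\bar U$. By~\eqref{mono} their masses are bounded, so the first case applies.
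\end{proof}

We need two facts about continuous functions (see~\cite{BT,De}). If $f$ is continuous and plurisubharmonic and $T$ is a closed positive current, then $dd^cf\wedge T=dd^c(fT)$ depends only on the values of $f$ on $\supp T$. It is continuous under uniform convergence of $f$ and weak convergence of $T$. If $\theta$ is continuous on a closed ball, then its largest plurisubharmonic minorant $P\theta$ is continuous, and $\ddcn{P\theta}=0$ on $\{P\theta<\theta\}$.

Let $B$ be the unit ball, $\rho=|z|^2-1$ and $\beta=dd^c\rho$. Let $\PP$ be the set of functions that are smooth and strictly plurisubharmonic near $\bar B$. A \emph{density} is a smooth non-negative $(n,n)$-form on $\bar B$. The second largest eigenvalue of a $(1,1)$-form $\omega\geq0$ is denoted by $\lambda_2(\omega)$.

If $S=dd^cu_1\wedge\dots\wedge dd^cu_{n-1}$ with $u_i\in\PP$, then $g\mapsto dd^cg\wedge S$ is a linear, uniformly elliptic operator with smooth coefficients. It is symmetric because $S$ is closed. Let $\nu$ be the sum of a density and a finite non-negative measure on a compact set $K\subset B$. Its Green potential $G=G_S\nu\leq0$ solves $dd^cG\wedge S=\nu$ with $G=0$ on $\partial B$ (see~\cite{LSW}). It is integrable, upper semicontinuous, and smooth on $\bar B\setminus K$. For $\xi\in C^\infty(\bar B)$, Green's formula gives
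\begin{equation}\label{green}
\int_B(-G)\,dd^c\xi\wedge S=\int_B(\tilde\xi-\xi)\,d\nu\leq\nu(B)\osc_{\bar B}\xi\,,
\end{equation}
where $dd^c\tilde\xi\wedge S=0$ and $\tilde\xi=\xi$ on $\partial B$. The truncations $G^t=\max(G,-t)$ belong to $W^{1,2}_0(B)$, and
\begin{equation}\label{energy}
\int_BdG^t\wedge d^cG^t\wedge S\leq t\,\nu(B)\,.
\end{equation}

\begin{lemma}\label{dom}
Let $g\in C^\infty(\bar B)$ be positive on $\partial B$. If $\nu\geq dd^cg\wedge S$ in a neighborhood of $\{G_S\nu\geq g\}$, then $G_S\nu<g$ on $\bar B$.
\end{lemma}
\begin{proof}
Otherwise $G_S\nu-g$ has a non-negative maximum, attained on a compact subset of $B$. Near that set the function is subharmonic for the operator above. By the strong maximum principle the set is also open, which is impossible.
\end{proof}

\section{Auxiliary constructions}\label{sec_aux}

From now until Proposition~\ref{local} we fix a negative plurisubharmonic function $\varphi$ on $B$ with $\HH^{2n-2}(\{\varphi=-\infty\})=0$, a compact set $K\subset\{\varphi=-\infty\}$, and a finite non-negative measure $\mu$ on $K$. The Hausdorff measure enters only through the following lemma.

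\begin{lemma}\label{barrier}
Let $X\subset B$ be compact with $\HH^{2n-2}(X)=0$, and let $\eta>0$. There is a smooth plurisubharmonic function $\Psi$ near $\bar B$ such that $\osc_{\bar B}\Psi\leq\eta$ and $dd^c\Psi\wedge\beta^{n-2}\geq\beta^{n-1}$ near $X$.
\end{lemma}
\begin{proof}
Let $\pi_i:\C^n\to\C^{n-1}$ omit the $i$th coordinate. The compact set $\pi_i(X)$ has volume zero. Hence, on the closed ball of radius $2$ in $\C^{n-1}$, there is a smooth $f_i>0$ of arbitrarily small $L^2$-norm with $f_i\geq1$ near $\pi_i(X)$. Let $\Psi_i$ be the plurisubharmonic function on that ball with boundary values zero whose complex Hessian has determinant $f_i$. It is smooth by~\cite{CKNS}, and $\sup|\Psi_i|\leq C\|f_i\|_{L^2}^{1/(n-1)}$ by~\cite{CP}.

At a point near $X$, let $L_i$ be the Levi form of $\Psi_i\circ\pi_i$, and let $e$ be a unit eigenvector for the largest eigenvalue of $L=\sum L_i$. Choose $i$ with $|e_i|\geq n^{-1/2}$, and a unit vector $x$ with $L_i(x)\geq1$. By changing only the $i$th coordinate of $x$ we get a vector $y\perp e$ with $|y|\leq1+\sqrt n$ and $L(y)\geq L_i(y)=L_i(x)\geq1$. Thus $\lambda_2(L)\geq(1+\sqrt n)^{-2}$.

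Diagonalization shows that $\omega\wedge\beta^{n-2}\geq c_n\lambda_2(\omega)\beta^{n-1}$ for $\omega\geq0$, with $c_n>0$. We can therefore take $\Psi=C_n\sum\Psi_i\circ\pi_i$, where $C_n$ depends only on $n$.
\end{proof}

Our first modification makes one potential very negative near $K$, while keeping control of the Green potential.

\begin{lemma}\label{well}
Let $u_1,\dots,u_{n-1}\in\PP$, $\Theta=dd^cu_2\wedge\dots\wedge dd^cu_{n-1}$ and $S=dd^cu_1\wedge\Theta$. Assume that $G_S(\mu+\sigma)<g$ on $\bar B$, where $\sigma$ is a density and $g\in C^\infty(\bar B)$. Let $D,\ep>0$. Then there are a density $\sigma'$ and a smooth plurisubharmonic function $\phi$ near $\bar B$, with $-D\leq\phi\leq0$ and $\phi=-D$ near $K$, such that $S'=dd^c(u_1+\phi)\wedge\Theta$ satisfies
\[
\int_B\beta\wedge(S'-S)+\int_B\sigma'<\ep\qquad\text{and}\qquad G_{S'}(\mu+\sigma+\sigma')<g+\phi\ \text{ on }\bar B\,.
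\]
\end{lemma}
\begin{proof}
For large $k$, let $h_k\in\Eo(B)\cap C(\bar B)$ be the relative extremal function of $\{z:\operatorname{dist}(z,K)\leq1/k\}$. The sequence $[h_k]$ is increasing. For each $\delta>0$ we have $\delta\varphi\leq h_k$ for large $k$, so $h_k\to0$ outside $\{\varphi=-\infty\}$. Since $K$ is pluripolar, $\int\ddcn{h_k}\to0$.

Dilate $Dh_k$ slightly and convolve. This gives smooth plurisubharmonic functions $\phi_k$ near $\bar B$ with $-D\leq\phi_k\leq0$, $\phi_k=-D$ near $K$, and $|\phi_k-Dh_k|\leq1/k$ on $\bar B$. By~\eqref{holder} they can be chosen so that
\begin{equation}\label{smallmass}
\int_B(dd^c\phi_k)^l\wedge\beta^{n-l}\to0\,,\qquad l=1,2\,.
\end{equation}
Set $\nu=\mu+\sigma$, $S_k=S+dd^c\phi_k\wedge\Theta$ and $G_k=G_{S_k}\nu$. We claim that
\begin{equation}\label{Jk}
J_k=\int_B(-G_k)\,dd^c\phi_k\wedge\beta^{n-1}\to0\,.
\end{equation}
Fix $\eta>0$. The compact set $X=\bigcap_k\{Dh_k\leq-\eta/2\}$ lies in $\{\varphi=-\infty\}$. Let $\Psi$ be given by Lemma~\ref{barrier}. For large $k$ we have $dd^c\Psi\wedge\beta^{n-2}\geq\beta^{n-1}$ on $B\cap\{\phi_k\leq-\eta\}$. Take a smooth convex increasing function $\kappa\geq-2\eta$ with $\kappa(t)=t$ for $t\geq-\eta$, and put $\xi=\kappa\circ\phi_k+\Psi$. Then
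\[
dd^c\xi\wedge S_k\geq
\begin{cases}
dd^c\phi_k\wedge S&\text{on }\{\phi_k>-\eta\}\,,\\
dd^c\Psi\wedge dd^c\phi_k\wedge\Theta&\text{on }\{\phi_k\leq-\eta\}\,.
\end{cases}
\]
Both forms dominate $c\,dd^c\phi_k\wedge\beta^{n-1}$, with $c>0$ depending only on the $u_i$. By~\eqref{green} we get $cJ_k\leq3\eta\,\nu(B)$ for large $k$, and~\eqref{Jk} follows.

Since $S_k\geq S$, inequality~\eqref{energy} gives $\int|\nabla G_k^t|^2\leq Ct$ uniformly in $k$. By Sobolev's inequality, $\{G_k\leq-t\}$ has volume at most $Ct^{-n/(n-1)}$. Together with Rellich's theorem this shows that $[G_k]$ is relatively compact in $L^1(B)$. If $\xi\in C^\infty(\bar B)$ vanishes on $\partial B$, then
\[
\int_BG_k\,dd^c\xi\wedge S=\int_B\xi\,d\nu+O(J_k)\,.
\]
Hence $G_k\to G_S\nu$ in $L^1(B)$.

Now $g-G_S\nu$ has a positive lower bound, and $\phi_k\to0$ in $L^1(B)$. Therefore the volumes of the compact sets $A_k=\{G_k\geq g+\phi_k\}$ tend to zero. Choose smooth functions $0\leq\zeta_k\leq1$, equal to $1$ near $A_k$, with $\int_B\zeta_k\beta^n\to0$. There is a constant $C$, independent of $k$, such that
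\[
dd^c(g+\phi_k)\wedge S_k\leq C(\beta+dd^c\phi_k)^2\wedge\beta^{n-2}\,.
\]
Let $\sigma'_k$ be $\zeta_k$ times the right-hand side. By~\eqref{smallmass}, the masses of $\sigma_k'$ and $S_k-S$ tend to zero. For large $k$ we have $g+\phi_k>0$ on $\partial B$, and Lemma~\ref{dom} gives $G_{S_k}(\nu+\sigma_k')<g+\phi_k$.
\end{proof}

The second modification brings $S$ close to rank one. Identify real $(1,1)$-forms $\alpha$ and positive $(n-1,n-1)$-forms $S$ with Hermitian matrices, in such a way that $\alpha\wedge S=\tr(\alpha S)\beta^n$. Set
\[
N(\alpha,S)=\tr\big((S^{1/2}\alpha S^{1/2})_+\big)\beta^n\,,
\]
where the subscript denotes the positive part. If $S$ has rank at most one, then $N(\alpha,S)=(\alpha\wedge S)_+$. If $S>0$, then $\Gamma=S^{-1/2}(S^{1/2}\alpha S^{1/2})_+S^{-1/2}$ depends continuously on $(\alpha,S)$ and satisfies
\begin{equation}\label{Gamma}
\Gamma\geq0\,,\qquad\Gamma\geq\alpha\,,\qquad\Gamma\wedge S=N(\alpha,S)\,.
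\end{equation}

\begin{lemma}\label{laminate}
Let $u_1,\dots,u_{n-1}\in\PP$ and $S=\bigwedge dd^cu_i$. Let $\alpha$ be a continuous real $(1,1)$-form on $\bar B$, let $q>0$ be continuous on an open set $U\subset B$, and let $\ep>0$. There are $\hat u_i\in\PP$ with $\hat u_i-u_i\in C_0^\infty(U)$ and $|\hat u_i-u_i|<q$ on $U$, such that $\hat S=\bigwedge dd^c\hat u_i$ satisfies
\[
\int_UN(\alpha,\hat S)\leq\int_U(\alpha\wedge S)_++\ep\,.
\]
The integrals of $\hat S-S$ against finitely many given continuous forms can at the same time be made arbitrarily small.
\end{lemma}
\begin{proof}
Consider first one function $u\in\PP$, a continuous real $(n-1,n-1)$-form $\gamma$ on $\bar B$, and $\delta>0$. We construct $\xi_k\in C_0^\infty(U)$, with a common compact support and bounded second derivatives, such that $\xi_k\to0$ uniformly and, for large $k$, we have $u+\xi_k\in\PP$ and
\begin{equation}\label{one}
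\begin{gathered}
\int_U\lambda_2(dd^c(u+\xi_k))\,\beta^n\leq C\delta\,,\\
\int_U(\gamma\wedge dd^c(u+\xi_k))_+\leq\int_U(\gamma\wedge dd^cu)_++C\delta\,.
\end{gathered}
\end{equation}
Here $C$ does not depend on $\delta$.

Choose finitely many disjoint closed cubes $Q\subset U$, and cut-off functions $0\leq\zeta_Q\leq1$ supported in their interiors, with $\int_U(1-\sum\zeta_Q)\beta^n<\delta$. If the cubes are small enough, then on each $Q$ there are constant forms $\omega_0$ and $\gamma_0$ with $0<\omega_0<dd^cu<\omega_0+\delta\beta$ and $|\gamma-\gamma_0|<\delta$. A Hermitian matrix has constant diagonal in a suitable orthonormal basis, for instance in the discrete Fourier transform of an eigenbasis. Hence there are complex linear coordinates, with real parts $x_1,\dots,x_n$, such that
\[
\omega_0=\sum_jdd^cx_j^2\qquad\text{and}\qquad\gamma_0\wedge dd^cx_j^2=\frac1n\gamma_0\wedge\omega_0\,.
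\]
Let $p\geq0$ be smooth and $1$-periodic, with mean $1$ and with support of length at most $\delta$ in each period. Let $f$ be periodic with $f''=2(p-1)$, and set $\xi_k=k^{-2}\zeta_Q\sum_jf(kx_j)$ on $Q$. Then
\[
dd^c(u+\xi_k)=\zeta_Q\,\omega^{(k)}+(dd^cu-\zeta_Q\omega_0)+O(1/k)\,,\qquad\omega^{(k)}=\sum_jp(kx_j)\,dd^cx_j^2\,.
\]
The middle term, understood as $dd^cu$ outside the cubes, is strictly positive and has $L^1(U)$-norm at most $C\delta$. Furthermore,
\[
\gamma_0\wedge\omega^{(k)}=\frac1n\sum_jp(kx_j)\,\gamma_0\wedge\omega_0\,,\qquad\lambda_2(\omega^{(k)})\leq C\sum_{j\neq l}\min\big(p(kx_j),p(kx_l)\big)\,.
\]
As $k\to+\infty$, $p(kx_j)$ tends weakly to $1$, and each minimum tends weakly to a constant that is at most $\delta$. This proves~\eqref{one}.

A product of $n-1$ non-negative $(1,1)$-forms of rank one has rank at most one. By compactness and homogeneity, for each $\eta>0$ there is therefore $C_\eta$ such that, on $\bar B$ and for all $\omega_i\geq0$,
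\begin{equation}\label{compact}
N\Big(\alpha,\bigwedge\omega_i\Big)\leq\Big(\alpha\wedge\bigwedge\omega_i\Big)_++\Big(\eta\prod_i\tr\omega_i+C_\eta\sum_i\lambda_2(\omega_i)\prod_{l\neq i}\tr\omega_l\Big)\beta^n\,.
\end{equation}
Fix $\eta$ with $\eta\int_U\prod\tr(dd^cu_i)\,\beta^n<\ep/2$. Now modify $u_1,\dots,u_{n-1}$ in turn, and let $\omega_l$ denote $dd^c$ of the current $l$th function. At the $i$th step apply the construction with $\gamma=\alpha\wedge\bigwedge_{l\neq i}\omega_l$. For small $\delta$, the integral over $U$ of the first term on the right of~\eqref{compact} increases arbitrarily little, and that of the term containing $\lambda_2(\omega_i)$ becomes arbitrarily small. All other terms, and the given test integrals, are linear in $\omega_i$ with continuous coefficients. They change arbitrarily little for large $k$, since $dd^c\xi_k$ is bounded and tends weakly to zero. The lemma follows after $n-1$ steps.
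\end{proof}

The third modification replaces $n-1$ potentials by a single one.

\begin{lemma}\label{valley}
Let $b_1,\dots,b_{n-1},\psi$ be smooth and plurisubharmonic near a closed ball $\bar B'$, and put $b=\max b_i$. Let $g\geq\psi$ be continuous on $\bar B'$, and assume that $g\leq\min b_i-\delta$ on $\{g>\psi\}$ for some $\delta>0$. Then there are continuous plurisubharmonic functions $v_k$ on $B'$ such that:
\begin{enumerate}
\item $Pg\leq v_k\leq\max(b,\psi)+1/k$, and on each compact subset of $B'\cap\{b<\psi\}$ we have $v_k=\psi$ for large $k$;
\item $\ddcn{v_k}=0$ on $\{v_k<g\}$, and $(dd^cv_k)^{n-1}=0$ on $\{v_k>g\}$;
\item $(dd^cv_k)^{n-1}\to\bigwedge_idd^c\max(b_i,\psi)$ weakly on $B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
On a slightly larger ball, each $b_i$ is the $L^1_{loc}$-limit of a sequence of functions $a_i=N^{-1}\log|f|$, with $f$ holomorphic and $N$ a positive integer~\cite[Theorem~4.2.13]{Ho}. Denote the index of the $i$th sequence by $d_i$. By Hartogs' lemma, $a_i\leq b_i+o(1)$ uniformly on $\bar B'$. Set
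\[
a=\max a_i\,,\qquad m=\max(a,\psi)\,,\qquad v=P\max(a,g)\,.
\]
Then $m\leq v\leq\max(a,g)$. Since $g\leq\max(b,\psi)$, the function $v$ has the properties in (1) when all $d_i$ are large. The first part of (2) is a property of the envelope.

Next we show that
\begin{equation}\label{product}
(dd^cm)^{n-1}=\bigwedge_{i=1}^{n-1}dd^c\max(a_i,\psi)
\end{equation}
(cf.~\cite{Bl00}). Put $m_p=\max(a_1,\dots,a_p,\psi)$ and $T_p=\bigwedge_{i\leq p}dd^c\max(a_i,\psi)$, and assume inductively that $(dd^cm_{p-1})^{p-1}=T_{p-1}$. Each $a_i$ is pluriharmonic where it is finite. Therefore $m_p=m_{p-1}$ on $\supp dd^cm_p$, and $m_p=\max(a_p,\psi)$ on $\supp T_{p-1}$. Hence
\[
(dd^cm_p)^p=dd^cm_p\wedge(dd^cm_{p-1})^{p-1}=dd^cm_p\wedge T_{p-1}=T_p\,,
\]
which proves~\eqref{product}. On $\{v>g\}$ we have $v=m=a>\psi$, and so the second part of (2) follows.

For (3) we take iterated limits, letting first $d_{n-1}\to+\infty$ and last $d_1\to+\infty$. The right-hand side of~\eqref{product} then tends to the current in (3). It is enough to prove that, for each test form $\Gamma$, the iterated upper limit of
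\begin{equation}\label{diff}
\Big|\int\Gamma\wedge\big((dd^cv)^{n-1}-(dd^cm)^{n-1}\big)\Big|
\end{equation}
is zero. A diagonal choice of indices then gives $[v_k]$.

Fix $0<\tau<1$. Let $M_\tau$ be the regularized maximum~\cite[Lemma~I.5.18]{De}, and put $w=M_\tau(a_1,\dots,a_{n-1},\psi)-\tau$. This function is smooth and plurisubharmonic, and $m-\tau\leq w\leq m$. Let $y$ be either $v$ or $m$. Below, $C$ is independent of $\tau$ and of the $d_i$, and $C_\tau$ is independent of the $d_i$. We have
\[
0\leq y-w\leq\tau+C\chi_Z\,,\qquad Z=\{m<g\}\subset\bigcap_i\{a_i<b_i-\delta\}\,.
\]
For compact $L\subset B'$ set
\[
I_{j,l}(L)=\int_L(y-w)(dd^cy)^j\wedge(dd^cw)^l\wedge\beta^{n-j-l}\,.
\]
Integration by parts bounds $|\int\Gamma\wedge((dd^cy)^{n-1}-(dd^cw)^{n-1})|$ by $C\sum_{j+l=n-2}I_{j,l}(\supp\Gamma)$. For closed positive $T$ we have $2(y-w)\,dd^c(y-w)\wedge T\leq dd^c(y-w)^2\wedge T$. Integrating this against a cut-off function gives
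\[
I_{j,l}(L)\leq I_{j-1,l+1}(L')+CI_{j-1,l}(L')\,,\qquad j\geq1\,,
\]
where $L'$ is a compact neighborhood of $L$. We iterate, and then use the Chern-Levine-Nirenberg inequality. It follows that~\eqref{diff} is at most
\begin{equation}\label{reduced}
C\tau+C\sum_{l\leq n-2}\int_Z\zeta\,(dd^cw)^l\wedge\beta^{n-l}\,,
\end{equation}
where $\zeta\in C_0^\infty(B')$ is a fixed cut-off function.

Choose a smooth convex $\kappa$ with $0\leq\kappa'\leq1$, constant on $(-\infty,-3]$, and with $\kappa''>0$ on $[-2,+\infty)$. Put $s_i=a_i-\psi$, $w_i=\psi+\kappa(s_i)$ and $Q_i=\kappa''(s_i)\,ds_i\wedge d^cs_i$. Then $w_i$ is smooth, $0\leq Q_i\leq dd^cw_i$, and $Q_i\wedge Q_i=0$. We have $w=\psi+M_\tau(s_1,\dots,s_{n-1},0)-\tau$, where $s_i\leq C$ and only the arguments with $s_i\geq-2\tau$ contribute. Hence $dd^cw\leq C_\tau(\beta+\sum Q_i)$. The sum in~\eqref{reduced} is therefore bounded by $C_\tau$ times a finite sum of integrals
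\[
\int\zeta\min\big(1,|a_j-b_j|/\delta\big)\bigwedge_{i\in I}dd^cw_i\wedge\beta^{n-|I|}\,.
\]
Here $|I|\leq n-2$, which allows us to choose $j\notin I$. For $i\in I$ with $i>j$, the limit in $d_i$ replaces $w_i$ by the smooth function $\psi+\kappa(b_i-\psi)$. The limit in $d_j$ is then zero, because $a_j\to b_j$ in $L^1$ and the other factors are fixed and smooth. Thus the iterated upper limit of~\eqref{diff} is at most $C\tau$, and $\tau$ is arbitrary.
\end{proof}

\section{Monge-Amp\`ere measures carried on small sets}\label{sec_small}

\begin{definition}
Let $u\in\PP$, $S_u=(dd^cu)^{n-1}$, and let $\sigma$ be a density. The pair $(u,\sigma)$ is \emph{admissible} if $G_{S_u}(\mu+\sigma)<u$ on $\bar B$. Its \emph{gap} is
\[
\Delta(u,\sigma)=\int_B\big(u-G_{S_u}(\mu+\sigma)\big)\,\beta\wedge S_u=\int_Bu\,\beta\wedge S_u-\int_B\rho\,d(\mu+\sigma)\,.
\]
\end{definition}

The last equality is~\eqref{green} with $\xi=\rho$. For an admissible pair and $\xi\in C_0^\infty(B)$, integration by parts gives
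\begin{equation}\label{gap}
\Big|\int\xi\,\ddcn{u}-\int\xi\,d(\mu+\sigma)\Big|\leq C_n\|\xi\|_{C^2}\,\Delta(u,\sigma)\,.
\end{equation}

\begin{lemma}\label{step}
For every admissible pair $(u,\sigma)$ and every $\ep>0$ there is an admissible pair $(u',\sigma')$ with $u'\leq u+\ep$ on $\bar B$, $\Delta(u',\sigma')\leq\ep$, and
\[
\int_B\beta\wedge S_{u'}\leq\int_B\beta\wedge S_u+\ep\,,\qquad\int_B(-\rho)\sigma'\leq\int_B(-\rho)\sigma+\ep\,.
\]
\end{lemma}
\begin{proof}
Let $\ep<1$. It suffices to obtain the four bounds with $C\ep$ in place of $\ep$, where $C$ depends only on $u$. By upper semicontinuity there is $g_0\in C^\infty(\bar B)$ with
\begin{equation}\label{g0}
G_{S_u}(\mu+\sigma)<g_0<u\,,\qquad\int_Bg_0\,\beta\wedge S_u<\int_B\rho\,d(\mu+\sigma)+\ep\,.
\end{equation}
Fix $D>0$ such that $u-D<g_0$ on $\bar B$.

\emph{Step 1.} Apply Lemma~\ref{well} to each of the $n-1$ factors of $S_u$ in turn. We get functions $u_i=u+\phi_i$, their product $S=\bigwedge dd^cu_i$, and a density $\sigma_1\geq\sigma$ with $\int_B(\sigma_1-\sigma)<\ep$, such that
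\[
G:=G_S(\mu+\sigma_1)<g_0+\sum_i\phi_i\leq\min(g_0,u_1,\dots,u_{n-1})\quad\text{on }\bar B\,.
\]
The mass of $S-S_u$ can be taken as small as we please.

Let $W$ be a finite union of open balls such that $K\subset W\Subset B$ and all $\phi_i$ equal $-D$ on $\bar W$. Take smooth functions $\xi_0,\xi_1\geq0$ on $\C^n$ with $\{\xi_0>0\}=W$ and $\{\xi_1=0\}=\bar W$. For small $c>0$ the function $\psi=u-D-c\xi_1$ belongs to $\PP$. It satisfies $\psi<g_0$, $\psi=u_i$ on $\bar W$, and $\psi<u_i$ on $\bar B\setminus\bar W$.

\emph{Step 2.} Let $\vartheta\in C_0^\infty(W)$, $0\leq\vartheta\leq1$, equal $1$ near $K$. The form $\alpha=(1-\vartheta)\,dd^cG$ is smooth on $\bar B$, and $\alpha\wedge S=\sigma_1$ on $U=B\setminus\bar W$. Since $\partial W$ has volume zero, we can enlarge $\vartheta$ so that $\int_{\bar W}N(\alpha,S)<\ep$.

Apply Lemma~\ref{laminate} on $U$ to the form $-\rho\alpha$, with $q=\min_i\min(u_i-\psi,u_i-G,\ep)$. The resulting functions satisfy $G<\hat u_i$ and $\psi\leq\hat u_i\leq u+\ep$ on $\bar B$, and $\hat u_i=\psi$ on $\bar W$. The choices in Steps 1 and 2 can be made so that
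\begin{equation}\label{near}
\Big|\int_B\beta\wedge(\hat S-S_u)\Big|<\ep\,,\qquad\Big|\int_Bg_0\,\beta\wedge(\hat S-S_u)\Big|<\ep\,.
\end{equation}
We have $\int_B(-\rho)N(\alpha,\hat S)\leq\int_U(-\rho)\sigma_1+2\ep$. Approximating the form in~\eqref{Gamma} from above, we find a smooth form $\Gamma$ on $\bar B$ with
\begin{equation}\label{major}
\Gamma\geq0\,,\qquad\Gamma\geq\alpha\,,\qquad\int_B(-\rho)\,\Gamma\wedge\hat S\leq\int_U(-\rho)\sigma_1+3\ep\,.
\end{equation}

\emph{Step 3.} For small $c'>0$ the functions $b_i=\hat u_i-c'\xi_0$ belong to $\PP$ and satisfy $G<b_i$ on $\bar B$. Moreover, $\max(b_i,\psi)=\hat u_i$ near $\bar B$, and $b_i<\psi$ on $W$. Extend $G$ smoothly across $\partial B$ and put $g=\max(G,\psi)$. Since $g=\psi$ on $W$, this function is Lipschitz near $\bar B$. Also $g\leq g_0$ on $\bar B$ and $g\geq0$ on $\partial B$. Hence $g\geq-A|\rho|$ near $\bar B$ for some $A>0$.

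Choose $0<s<\ep/(2A)$ so small that Lemma~\ref{valley} applies on $B'=\{\rho<s\}$, and let $[v_k]$ be the sequence it provides. On $B'$ we have $g\geq A\rho-2As$, and therefore $v_k\geq Pg>-\ep$ on $\partial B$. Fix a ball $B''$ with $B\Subset B''\Subset B'$. Choose $\zeta_k\in C_0^\infty(B''\cap\{v_k<g\})$, $0\leq\zeta_k\leq1$, equal to $1$ near $\bar B\cap\{v_k\leq g-\ep\}$.

For large $k$ we have $v_k=\psi$ near $\supp\vartheta$. Then $v_k$ is a uniform limit on $B''$ of smooth strictly plurisubharmonic functions that equal $\psi$ near $\supp\vartheta$. Indeed, convolve and add a small multiple of $|z|^2$. Near $\supp\vartheta$ the result is $C^2$-close to the strictly plurisubharmonic function $\psi$, so it can be patched to $\psi$ with a cut-off function. By Lemma~\ref{valley} we can choose such approximants $\tilde v_k$ so that $|\tilde v_k-v_k|<1/k$, the forms $S_k=(dd^c\tilde v_k)^{n-1}$ tend weakly to $\hat S$ on $B''$, and
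\begin{equation}\label{errors}
\int_B(\tilde v_k-g)_+\,\beta\wedge S_k\to0\,,\qquad\int_B\zeta_k\ddcn{\tilde v_k}\to0\,.
\end{equation}

\emph{Step 4.} For large $k$ set
\[
u'=\tilde v_k+2\ep\,,\qquad\sigma'=\vartheta\sigma_1+\Gamma\wedge S_k+\zeta_k\ddcn{u'}\,.
\]
Since $S_k=S$ near $\supp\vartheta$, we have
\[
dd^cG\wedge S_k=\mu+\vartheta\sigma_1+\alpha\wedge S_k\leq\mu+\sigma'\,.
\]
Thus $G'=G_{S_k}(\mu+\sigma')\leq G\leq g$. It follows that $\{G'\geq u'\}\subset\{v_k\leq g-\ep\}$, and near this set $\sigma'\geq dd^cu'\wedge S_k$. As $u'>0$ on $\partial B$, Lemma~\ref{dom} shows that $(u',\sigma')$ is admissible.

It remains to check the bounds. By Lemma~\ref{valley}(1), $u'\leq u+4\ep$ for large $k$. Since $\hat S$ has no mass on $\partial B$, the integrals over $B$ of $S_k$ against continuous forms on $\bar B$ converge to those of $\hat S$. Hence~\eqref{near} gives the bound for $\int_B\beta\wedge S_k$. From~\eqref{major} and~\eqref{errors} we get, for large $k$,
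\[
\int_B(-\rho)\sigma'\leq\int_B(-\rho)\sigma_1+4\ep\leq\int_B(-\rho)\sigma+5\ep\,.
\]
Finally, \eqref{errors}, \eqref{near} and~\eqref{g0} give
\[
\int_Bu'\,\beta\wedge S_k\leq\int_B(g_0+2\ep)\,\beta\wedge\hat S+o(1)\leq\int_B\rho\,d(\mu+\sigma)+C\ep\,.
\]
Adding the last two estimates shows that $\Delta(u',\sigma')\leq(C+5)\ep$.
\end{proof}

\begin{proposition}\label{local}
There is $u\in\E(B)$ with $\ddcn{u}\geq\mu$.
\end{proposition}
\begin{proof}
The pair $(u_0,\sigma_0)=(\rho+1,\beta^n)$ is admissible, because its Green potential is at most $\rho$. Define $(u_j,\sigma_j)$ from $(u_{j-1},\sigma_{j-1})$ by Lemma~\ref{step} with $\ep=2^{-j}$. The functions $u_j+2^{-j}-2$ are non-positive and decrease to a function $u$.

Let $G_j$ be the Green potential of the $j$th pair, so that $G_j<u_j\leq2$. Apply~\eqref{green} with $\xi=u_j$ and $\nu=\beta\wedge S_{u_j}$, whose Green potential is $\rho$. We obtain
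\[
\int_B(-\rho)\ddcn{u_j}\leq\int_B(2-G_j)\,\beta\wedge S_{u_j}=2\int_B\beta\wedge S_{u_j}+\int_B(-\rho)\,d(\mu+\sigma_j)\leq C\,,
\]
with $C$ independent of $j$.

Let $f_j\in\Eo(B)$ solve $\ddcn{f_j}=\ddcn{u_j}$. Since $u_j>0$ on $\partial B$, the comparison principle gives
\[
f_j\leq w_j:=P\min(u_j+2^{-j},0)\,.
\]
Thus $[w_j]$ is a decreasing sequence in $\Eo(B)$, and $\int(-\rho)\ddcn{w_j}\leq C$ by~\eqref{mono}. By Lemma~\ref{limit} its limit $w$ belongs to $\E(B)$. As $w-2\leq u\leq0$, we have $u\in\E(B)$. Consequently $\ddcn{u_j}\to\ddcn{u}$. Since $\sigma_j\geq0$ and the gaps tend to zero, \eqref{gap} yields $\ddcn{u}\geq\mu$.
\end{proof}

We now return to a general measure on $\Omega$.

\begin{theorem}\label{main}
Let $\mu$ be a non-negative Radon measure on $\Omega$, and let $E\subset\Omega$ be a small set with $\int_E(-h)\,d\mu<+\infty$ for some plurisubharmonic function $h<0$ on $\Omega$.
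\begin{enumerate}
\item There is $v\in\E$ with $\ddcn{v}=\chi_E\mu$. If $\mu(E)<+\infty$, then $v$ can be taken in $\F$.
\item If $\chi_{\Omega\setminus E}\,\mu\leq\ddcn{w}$ for some $w\in\E$, then for every maximal $H\in\E$ there is $u\in\E$ with $v+w+H\leq u\leq H$ and $\ddcn{u}=\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1): By inner regularity, $\chi_E\mu$ is carried by countably many compact sets $K_j\subset E$ of the following kind. Each lies in a ball $B_j\Subset\Omega$, and in the pole set of a negative plurisubharmonic function on $B_j$ whose pole set has $\HH^{2n-2}$-measure zero.

By Proposition~\ref{local} and the definition of $\E$, there is $f_j\in\F(B_j)$ with $\ddcn{f_j}\geq\chi_{K_j}\mu$. The subextension theorem~\cite{CZ} gives $v_j\in\F(\Omega)$ with $v_j\leq f_j$ on $B_j$. If $c_j>0$ tends to zero fast enough, then $V=\sum c_jv_j\in\F(\Omega)$ by~\eqref{holder} and Lemma~\ref{limit}. Since $V\leq c_jf_j$ on $B_j$, Theorem~\ref{acch}(1) gives $\ddcn{V}\geq c_j^n\chi_{K_j}\mu$ for every $j$. Hence $\chi_E\mu=g\ddcn{V}$ for a Borel function $g\geq0$. As $E$ is pluripolar, we may assume that $g$ vanishes outside $\{V=-\infty\}$.

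By Theorem~\ref{acch}(2), the functions $V^{\min(g,k)}$ form a decreasing sequence in $\F$ whose Monge-Amp\`ere measures increase to $\chi_E\mu$. By Lemma~\ref{limit} their limit $v$ has the required properties.

(2): We have $\mu\leq\ddcn{v}+\ddcn{w}\leq\ddcn{(v+w)}$, so Theorem~\ref{acch}(3) applies.
\end{proof}

\section{Monge-Amp\`ere measures carried on analytic sets}\label{sec_an}

Submanifolds and analytic sets are here only assumed to be locally closed.

\begin{theorem}\label{obstruction}
Let $u\in\E$, and let $M\subset\Omega$ be a complex submanifold of dimension $n-1$. Then $\chi_M\ddcn{u}$ is carried by a set that is locally pluripolar in $M$.
\end{theorem}
\begin{proof}
The statement is local, so let $\Omega=B$ and $M=B\cap\{z_1=0\}$. Suppose that it fails, and apply Cegrell's decomposition on $M$. We find $\psi\in\Eo(M)$ and a non-zero measure $\nu$, with compact support in $M$, such that $\nu\leq\ddcn{u}$ and $\nu\leq(dd^c\psi)^{n-1}$. After scaling, $\nu(B)=1$. By the definition of $\E$ and Theorem~\ref{acch}(3), we may replace $u$ by a function in $\F$ with $\ddcn{u}=\nu$.

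Put $\ell=\log|z_1|$, $u_t=\max(u,-t)$ and $\nu_t=\ddcn{u_t}$. By~\cite[Theorem~4.1]{KH} we have $\nu_t=\nu$ on $\{u>-t\}$. Since $\nu$ is carried by $\{u=-\infty\}$, the measure $\nu_t$ is carried by $\{u\leq-t\}$. Its mass is at most $1$.

Take $\zeta\in C_0^\infty(B)$, $0\leq\zeta\leq1$, equal to $1$ on $\supp\nu$. As $A\to+\infty$, the functions $\max(u,\ell/A)$ increase to $0$ outside $M$. We can therefore fix $A$ with
\[
\int\zeta\,\ddcn{\max(u,\ell/A)}<\frac14\,.
\]
On the open set $\{\ell<-At\}$ we have $u_t=\max(u_t,\ell/A)$. Hence, for large $t$,
\[
\int_{\{\ell<-At\}}\zeta\,d\nu_t\leq\int\zeta\,\ddcn{\max(u_t,\ell/A)}<\frac14\,.
\]
Since $\int\zeta\,d\nu_t\to1$, the measure $\nu_t'=\chi_{\{\ell\geq-At\}}\nu_t$ has mass at least $1/2$ for large $t$. By Theorem~\ref{acch}(3) there is $v\in\F$, $v\geq u_t$, with $\ddcn{v}=\nu_t'$. Integration by parts and~\eqref{mono} give
\begin{equation}\label{lower}
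\int(-v)\,d\nu=\int(-u)\,dd^cv\wedge(dd^cu)^{n-1}\geq\int(-u)\,d\nu_t'\geq\frac t2\,.
\end{equation}

Next we estimate the energy of $v$ on $M$. By~\cite[Theorem~2.1]{Ce04} there are $v_k,\ell_j\in\Eo\cap C(\bar B)$ with $v_k\searrow v$ and $\ell_j\searrow\ell$. Replacing $v_k$ by $\max(v_k,k\rho)$, we may assume that $v_k|_M\in\Eo(M)$. Again by integration by parts and~\eqref{mono},
\[
\int(-v_k)(dd^cv_k)^{n-1}\wedge dd^c\ell_j=\int(-\ell_j)\ddcn{v_k}\leq\int(-\ell)\,d\nu_t'\leq At\,.
\]
Let $j\to+\infty$. Since $dd^c\ell=2\pi[M]$, we get $2\pi\int_M(-v_k)(dd^cv_k)^{n-1}\leq At$.

For $p\geq1$ we have $dd^c(-v_k)^{p+1}\geq-(p+1)(-v_k)^p\,dd^cv_k$. As in~\cite{Bl93}, $n-1$ integrations by parts on $M$ therefore give
\[
\int_M(-v_k)^n(dd^c\psi)^{n-1}\leq n!\,\|\psi\|_\infty^{n-1}\int_M(-v_k)(dd^cv_k)^{n-1}\leq Ct\,,
\]
where $C$ is independent of $k$ and $t$. Thus $\int(-v)^n\,d\nu\leq Ct$. By~\eqref{lower} and Jensen's inequality, $(t/2)^n\leq Ct$ for all large $t$. This is impossible, since $n\geq2$.
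\end{proof}

\begin{corollary}\label{char}
Let $Y\subset\Omega$ be a countable union of analytic sets of dimension less than $n$. Let $\mu$ be a finite non-negative measure on $\Omega$ that vanishes on the pluripolar subsets of $\Omega\setminus Y$. The following are equivalent:
\begin{enumerate}
\item $\mu=\ddcn{u}$ for some $u\in\F$;
\item $\mu=\ddcn{u}$ for some $u\in\E$;
\item for every complex submanifold $M$ of dimension $n-1$, the measure $\chi_M\mu$ is carried by a set that is locally pluripolar in $M$.
\end{enumerate}
These conditions always hold if the analytic sets have codimension at least two.
\end{corollary}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Theorem~\ref{obstruction}.

Assume (3), and write $Y$ as a countable union of submanifolds. A submanifold of codimension at least two is small, since in local coordinates it is the pole set of $\log\sum_{i\leq p}|z_i|^2$ with $p\geq2$. A pluripolar subset of $\{z_1=0\}$ is also small. Indeed, it lies in the pole set of $\max(\log|z_1|,\varphi(z_2,\dots,z_n))$ for some plurisubharmonic $\varphi\not\equiv-\infty$, and this set has $\HH^{2n-2}$-measure zero. Hence $\chi_Y\mu$ is carried by a small set $E$. If all the analytic sets have codimension at least two, this conclusion does not require (3).

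The finite measure $\chi_{\Omega\setminus E}\,\mu$ vanishes on pluripolar sets, so it equals $\ddcn{w}$ for some $w\in\F$ by~\cite[Lemma~5.14]{Ce04}. Theorem~\ref{main} with $H=0$ gives a solution $u\geq v+w\in\F$, and (1) follows.
\end{proof}

\begin{example}
Let $L$ be a complex affine subspace of dimension $k$ that meets $\Omega$, and let $\mu$ be the Lebesgue measure of $L\cap\Omega$. If $k\neq n-1$, then $\ddcn{u}=\mu$ has a solution in $\F$. If $k=n-1$, it has no solution in $\E$. In particular, $\delta_0\times d\lambda$ is not a Monge-Amp\`ere measure in the bidisc, whereas $\delta_0\times\delta_0\times d\lambda$ is one in the tridisc.
\end{example}

\begin{remark}
By~\cite{ACH}, no solution for the last measure is rotation invariant in both $z_1$ and $z_2$. Thus the symmetry assumption in the non-existence theorem of~\cite{ACH} can be removed in codimension one, and in no higher codimension.
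\end{remark}

\end{document}
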